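\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CS}{\mathcal{CS}}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Non-holomorphic Lefschetz fibrations on the BMY line]
{Non-holomorphic Lefschetz Fibrations\\ on the Bogomolov--Miyaoka--Yau Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartwright--Steger surface is a holomorphic Lefschetz fibration over
the torus with $c_1^2=3c_2$. We show that this equality does not force a
fibration over the torus to be holomorphic, even up to homotopy and
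finite covers. For every sufficiently large $g\equiv1\pmod{126}$ we
construct genus-$g$ examples with $21$ singular fibers and signature $7$,
and their number tends to infinity with $g$. They all live on one
seven-fold cover of the Cartwright--Steger surface. The proof rests on an
analogue of Tischler's theorem: being a Lefschetz fibration over the torus
is an open condition on a rational plane in first cohomology.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Among complex surfaces of general type, the compact quotients of the
two-ball are exactly those on the Bogomolov--Miyaoka--Yau (BMY) line
$e=3\sigma$, where $e$ is the Euler characteristic and $\sigma$ the
signature \cite{Yau}. The Cartwright--Steger surface $\CS$ is such a
quotient, with $e=3$ and $H_1(\CS;\ZZ)=\ZZ^2$ \cite{CS,CKY}. Its Albanese
map is a genus-$19$ Lefschetz fibration with three nodes
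\cite{CKY,KY,Rito}. Szab\'o \cite{Szabo} recently gave a formula for this
map, and recorded the question of whether the example has smooth or
symplectic generalizations.

The question can be asked about the four-manifold or about the fibration.
We answer it for the fibration.

\subsection{Main result}

Lefschetz fibrations are assumed to have connected fibers and distinct
critical values. Call a map $f:X\to T^2$ \emph{virtually holomorphic} if
there are a connected finite cover $p:X'\to X$, a nonconstant holomorphic
map $h:Y\to E$ from a compact complex surface to an elliptic curve, and a
homotopy equivalence $\phi:Y\to X'$ such that
\[
 (f\circ p\circ\phi)^*H^1(T^2;\RR)=h^*H^1(E;\RR).
\]
This is a weak requirement. It holds for every fibration isomorphic to a
holomorphic one, and for every fibration obtained from a holomorphic one
by smoothly splitting its singular fibers.

\begin{theorem}[Non-holomorphic fibrations on the BMY line]\label{thm:main}
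There is a seven-fold cover $X$ of $\CS$ with the following property. For
every sufficiently large $g\equiv1\pmod{126}$, there is a relatively
minimal genus-$g$ Lefschetz fibration $X\to T^2$ with $21$ singular fibers
that is not virtually holomorphic. The number of isomorphism classes of
such fibrations tends to infinity with $g$.
\end{theorem}

Here $e(X)=21$ and $\sigma(X)=7$. Thus in each of these genera a product
of $21$ positive Dehn twists is a commutator, through a relation that lies
on the BMY line and is not the monodromy of a holomorphic fibration.

The mechanism needs no complex structure. For a closed connected oriented
four-manifold $X$, let $\Gr(X)$ be the Grassmannian of oriented two-planes
in $H^1(X;\RR)$. A plane is \emph{rational} if integral classes span it,
and \emph{fibered} if it equals $f^*H^1(T^2;\RR)$ for a Lefschetz
fibration $f:X\to T^2$.

\begin{theorem}[Openness]\label{thm:open}
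Let $f:X\to T^2$ be a Lefschetz fibration of genus $g_0$ with $n$ critical
points.
\begin{enumerate}
\item[\textup{(i)}] Every rational plane sufficiently close to
$f^*H^1(T^2;\RR)$ comes from a Lefschetz fibration with $n$ critical
points.
\item[\textup{(ii)}] If $g_0\ge2$ and $b_1(X)\ge3$, then every
sufficiently large $g\equiv1\pmod{g_0-1}$ is the genus of one of these
fibrations.
\end{enumerate}
\end{theorem}

The same argument applies well beyond the covers of $\CS$.

\begin{theorem}[Arithmetic ball quotients]\label{thm:arithmetic}
Let $X_0$ be a smooth compact arithmetic quotient of the two-ball with
$b_1(X_0)>0$. Then some finite cover of $X_0$ carries Lefschetz fibrations
over the torus of unbounded genus that are not virtually holomorphic.
\end{theorem}

The closest earlier work on the topological side is that of Baykur,
Stipsicz and Szab\'o \cite{BSS}. They give a positive factorization
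modeled on the Albanese map of $\CS$, and vary the monodromy of the
genus-$4$ Bauer--Catanese fibrations; all of these variations turn out to
be holomorphic. For the monodromy and topology of $\CS$ see also
\cite{AY,SS}.

The method has two sources. Perturbing a closed one-form until its periods
become rational is Tischler's idea \cite{Tischler}, familiar from the
fibered faces of Thurston's norm \cite{Thurston}. Holomorphic one-forms
with isolated zeros on ball quotients were used by Llosa Isenrich and Py
\cite{LIP}, who perturb their real parts to study kernels of maps to
$\ZZ$. We perturb the real and imaginary parts independently, while
keeping the form fixed near its zeros.

These results fall short of the two principal problems in the area. We do
not decide whether symplectic four-manifolds of general type satisfy the
BMY inequality. Nor do we decide whether three singular fibers, the
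minimum allowed by Stipsicz and Yun \cite{SY}, can occur over the torus in
a genus other than $19$; Corollary~\ref{cor:three} is what we can say
about that. The total spaces in Theorems~\ref{thm:main}
and~\ref{thm:arithmetic} are complex surfaces, and only the fibrations are
non-holomorphic.

\subsection{Structure of the proof}

Section~\ref{sec:forms} replaces a fibration by a closed complex-valued
one-form, shows that nearby rational planes are fibered, and expresses the
genus by an alternating form on $H^1(X;\ZZ)$. Section~\ref{sec:genera}
counts the planes on which this form takes a given value.
Section~\ref{sec:recognition} uses Siu's rigidity theorem to confine the
virtually holomorphic fibrations to a closed nowhere dense subset of
$\Gr(X)$. Section~\ref{sec:covers} supplies covers with enough first
cohomology.

\section{Closed one-forms and fibered planes}\label{sec:forms}

In this section $X$ is any closed connected oriented four-manifold.

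\subsection{Lefschetz forms}

A \emph{Lefschetz form} is a closed complex-valued one-form $\theta$ with
finite zero set $Z$ such that
\begin{enumerate}
\item[\textup{(a)}] $\re\theta\wedge\im\theta$ is nowhere zero on
$X\setminus Z$;
\item[\textup{(b)}] near each point of $Z$ we have $\theta=d(z_1z_2)$ in
complex coordinates compatible with the orientation.
\end{enumerate}

There are two sources of such forms. First, let $f:X\to\CC/\Lambda$ be a
Lefschetz fibration. After composing $f$ with a diffeomorphism of the base
isotopic to the identity, we may assume that the chart at each critical
value is a translate of the coordinate $z$. Then $f^*dz$ is a Lefschetz
form. Second, by the holomorphic Morse lemma, a holomorphic one-form with
nondegenerate zeros on a complex surface is a Lefschetz form.

{\it The canonical class.}
Choose a metric that is Euclidean near $Z$ in the coordinates of~(b). On
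$X\setminus Z$ the form $\theta$ orients the orthogonal complement of
$\ker\theta$, and the orientation of $X$ then orients $\ker\theta$.
Rotation by $\pi/2$ in both planes defines an almost complex structure
$J_\theta$. Near $Z$ it is the standard one, so it extends over $X$. Put
$K_\theta=-c_1(X,J_\theta)$. For a holomorphic form we may take the metric
to be Hermitian, and then $K_\theta$ is the usual canonical class.

For $a,b\in H^1(X;\RR)$ set
\begin{equation}\label{eq:kappa}
 \kappa(a,b)=\tfrac12\,\langle K_\theta\cup a\cup b,[X]\rangle .
\end{equation}
This alternating form is integral on $H^1(X;\ZZ)$, since $K_\theta$ is
characteristic and $(a\cup b)^2=0$. For a rational plane $P$, write
$\kappa(P)=\kappa(a,b)$, where $a,b$ is an oriented basis of
$P\cap H^1(X;\ZZ)$.

\subsection{Perturbing the periods}

\begin{proposition}\label{prop:perturb}
Let $\theta$ be a Lefschetz form with $n$ zeros, and suppose that
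$u_0=[\re\theta]$ and $v_0=[\im\theta]$ are linearly independent. Then the
oriented plane they span has a neighborhood $\mathcal U\subset\Gr(X)$ in
which every rational plane $P$ comes from a Lefschetz fibration with $n$
critical points and genus
\begin{equation}\label{eq:genus}
 g=1+\kappa(P).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Moving the class.}
Choose disjoint small balls around the zeros, and let $B$ be their union.
A closed one-form is exact on a slightly larger union of balls. Hence
$H^1(X;\RR)$ has a basis represented by closed forms
$\eta_1,\ldots,\eta_r$ vanishing on $B$. For $c\in\CC^r$ put
\[
 \theta_c=\theta+\sum_jc_j\eta_j .
\]
This form equals $\theta$ on $B$, and (a) is an open condition on the
compact set $X\setminus\operatorname{int}B$. So for small $c$ it is a
Lefschetz form with zero set $Z$. The structures $J_{\theta_c}$ vary
continuously, so $K_{\theta_c}=K_\theta$. The classes
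$u=[\re\theta_c]$ and $v=[\im\theta_c]$ range independently over
neighborhoods of $u_0$ and $v_0$. The oriented planes they span therefore
fill a neighborhood $\mathcal U$.

\medskip
\noindent\textbf{Constructing the map.}
Suppose that $u,v$ span a rational plane $P$, and let $a,b$ be an oriented
basis of $P\cap H^1(X;\ZZ)$. Then $u+iv=\lambda a+\mu b$, where
$\lambda,\mu$ is a positively oriented real basis of $\CC$. Since $a,b$
span a primitive sublattice, the map $(a,b):H_1(X;\ZZ)\to\ZZ^2$ is onto.
The periods of $\theta_c$ thus form the lattice
$\Lambda=\ZZ\lambda+\ZZ\mu$. Integration gives a map
\[
 f:X\to\CC/\Lambda,\qquad f^*dz=\theta_c,
\]
which is onto on fundamental groups and induces the plane $P$. It is a
submersion away from $Z$, and has the form $z_1z_2+\text{constant}$ near
each point of $Z$. To separate the critical values, add to $f$ small
complex multiples of bump functions, each equal to $1$ near one zero and
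to $0$ near the others. This affects none of the preceding properties.

\medskip
\noindent\textbf{The fibers.}
The map $f$ is open and $X$ is compact, so $f$ is onto. Let $C$ be a
connected component of a fiber. By Ehresmann's theorem and the local
model, a nearby fiber meets a neighborhood of $C$ in a copy of $C$ in
which the node, if there is one, is replaced by an annulus. This surface
is connected. Hence the space of components of fibers is a finite covering
of the torus through which $f$ factors. It is connected because $X$ is,
and it has degree one because $f$ is onto on $\pi_1$. So the fibers are
connected.

A regular fiber $F$ is Poincar\'e dual to $a\cup b$ and has trivial normal
bundle. Its tangent planes are complex lines for the almost complex
structure of $f^*dz$. Therefore $2g-2=K_\theta\cdot F=2\kappa(P)$.
\end{proof}

\section{Realizing the genera}\label{sec:genera}

By \eqref{eq:genus}, finding fibrations of a given genus is a question
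about lattices.

\begin{lemma}\label{lem:lattice}
Let $L$ be a lattice of rank $r\ge3$ with a nonzero integral alternating
form $\kappa$, and let $d$ be the greatest common divisor of its values.
Let $\mathcal V$ be a nonempty open set of oriented planes in
$L\otimes\RR$ on which $\kappa$ is positive. Then the number of rational
planes $P\in\mathcal V$ with $\kappa(P)=dm$ tends to infinity as
$m\to\infty$.
\end{lemma}

\begin{proof}
By the normal form for alternating forms, $L$ has a basis
$e_1,\ldots,e_r$ with $\kappa(e_1,e_2)=d$ and
$\kappa(e_1,e_j)=\kappa(e_2,e_j)=0$ for $j\ge3$.

The nonzero vectors lying in planes of $\mathcal V$ form an open cone.
Choose a point $x$ of this cone with $x_1=\pm1$. For a large prime $p$,
the cone contains a large ball around $px$. It therefore contains a vector
$a\in L$ with $a_1=\pm p$ and $p\nmid a_2$. This vector is primitive.
Moreover $\kappa(a,e_2)=da_1$ and $\kappa(a,e_1)=-da_2$, so
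\[
 \kappa(a,\cdot)/d:\ L/\ZZ a\longrightarrow\ZZ
\]
is onto. Choose integral coordinates $y_1,\ldots,y_{r-1}$ on $L/\ZZ a$ in
which this functional is $y_1$.

The real vectors $y$ for which the oriented plane spanned by $a,y$ lies in
$\mathcal V$ form a nonempty open cone in the half-space $y_1>0$. For some
$\epsilon>0$, its slice $y_1=m$ contains a cube of side $\epsilon m$ for
every $m\ge1$. An integral point of this cube with $\gcd(y_2,m)=1$ is
primitive. It therefore determines a rational plane $P\in\mathcal V$ with
$\kappa(P)=dm$, and distinct such points determine distinct planes.

By inclusion and exclusion, an interval of length $\epsilon m$ contains at
least $\epsilon\varphi(m)-2^{\omega(m)}$ integers prime to $m$. Here
$\varphi$ is Euler's function and $\omega(m)$ is the number of prime
divisors of $m$. This bound tends to infinity, since
$\varphi(m)\ge m^{2/3}$ for large $m$ and $2^{\omega(m)}\le2\sqrt m$.
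\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Since $f$ has connected fibers, it is onto on $\pi_1$. Thus
$f^*H^1(T^2;\ZZ)$ is a primitive sublattice of rank two; let $P_0$ be the
oriented plane it spans. Part~(i) is Proposition~\ref{prop:perturb} for
$\theta=f^*dz$.

For (ii), adjunction gives $\kappa(P_0)=g_0-1>0$. So $d$ divides $g_0-1$,
and $\kappa$ is positive near $P_0$. Apply Lemma~\ref{lem:lattice} and
\eqref{eq:genus}.
\end{proof}

Let $N(g,1)$ be the least positive number of singular fibers in a
relatively minimal genus-$g$ Lefschetz fibration over the torus. By
\cite{SY}, $N(g,1)\in\{3,4\}$ for $g\ge5$.

\begin{corollary}[Three singular fibers]\label{cor:three}
Suppose that a relatively minimal Lefschetz fibration $X\to T^2$ of genus
$g_0\ge2$ has three singular fibers and $b_1(X)\ge3$. Then $N(g,1)=3$ for
all sufficiently large $g\equiv1\pmod{g_0-1}$.
\end{corollary}

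\begin{proof}
Over a base of positive genus, a Lefschetz fibration is relatively minimal
if and only if its total space is minimal \cite{Stipsicz}. Hence the
fibrations given by Theorem~\ref{thm:open}(ii) are relatively minimal.
\end{proof}

We know of no fibration satisfying this hypothesis; $\CS$ has $b_1=2$.

\section{Recognizing the holomorphic fibrations}\label{sec:recognition}

Let $X$ now be a smooth compact quotient of the two-ball, with
$b_1(X)=2q$. Taking real parts identifies the space of holomorphic
one-forms with $H^1(X;\RR)$, which thereby becomes a complex vector space.
A \emph{Hodge plane} is a complex line in it, with either orientation. The
Hodge planes form a closed submanifold of dimension $2q-2$ in $\Gr(X)$,
which has dimension $4q-4$. For $q\ge2$ they are nowhere dense.

We use two rigidity theorems. By Siu \cite{Siu}, a homotopy equivalence
from a compact K\"ahler surface to a compact two-ball quotient is
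homotopic to a holomorphic or antiholomorphic isomorphism. By Mostow
\cite{Mostow}, the group $\operatorname{Out}(\pi_1X)$ is finite.

\begin{lemma}\label{lem:hodge}
If a Lefschetz fibration $f:X\to T^2$ is virtually holomorphic, then
$P=f^*H^1(T^2;\RR)$ is a Hodge plane.
\end{lemma}

\begin{proof}
Let $p:X'\to X$, $h:Y\to E$ and $\phi:Y\to X'$ be as in the definition.
The number $b_1(Y)=b_1(X')$ is even, so $Y$ is K\"ahler
\cite[Thm.~IV.3.1]{BHPV}. By Siu's theorem, $\phi^*$ is complex linear or
conjugate linear on first cohomology. The plane
$\phi^*p^*P=h^*H^1(E;\RR)$ is a complex line, so $p^*P$ is one too. Since
$p^*$ is injective and complex linear, the same holds for $P$.
\end{proof}

\begin{proposition}\label{prop:ball}
Suppose that $b_1(X)\ge4$ and that $X$ has a holomorphic one-form $\theta$
with nondegenerate zeros. Let $d$ be the greatest common divisor of the
values of $\kappa$ on $H^1(X;\ZZ)$. Consider the genus-$g$ Lefschetz
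fibrations $X\to T^2$ that are not virtually holomorphic. As $g\to\infty$
with $g\equiv1\pmod d$, the number of their isomorphism classes tends to
infinity. Each of them is relatively minimal and has $e(X)$ singular
fibers.
\end{proposition}

\begin{proof}
The canonical class of $X$ is represented by a K\"ahler form $\omega$, and
\[
 \kappa([\re\theta],[\im\theta])
 =\frac14\int_X\omega\wedge i\,\theta\wedge\bar\theta>0 .
\]
In particular the two classes are independent. Let $\mathcal U$ be the
neighborhood given by Proposition~\ref{prop:perturb}, taken open and so
small that $\kappa$ is positive on it. Removing the Hodge planes from
$\mathcal U$ leaves a nonempty open set $\mathcal V$.

By Lemma~\ref{lem:lattice}, the number of rational planes $P\in\mathcal V$
with $\kappa(P)=g-1$ tends to infinity. Each comes from a genus-$g$
Lefschetz fibration, which is not virtually holomorphic by
Lemma~\ref{lem:hodge}. The planes of isomorphic fibrations lie in one
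orbit of the finite group $\operatorname{Out}(\pi_1X)$. So the number of
isomorphism classes also tends to infinity.

Any Lefschetz fibration $X\to T^2$ has $e(X)$ critical points. It is
relatively minimal because $X$ is aspherical, and so contains no sphere of
square $-1$.
\end{proof}

\section{Covers with larger first Betti number}\label{sec:covers}

\subsection{A cover of degree seven}

We collect the published facts that we need.

\begin{proposition}\label{prop:published}
The surface $\CS$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] It is a smooth compact ball quotient with $e=3$ and
$H_1(\CS;\ZZ)=\ZZ^2$ \cite{CS,CKY}.
\item[\textup{(ii)}] Its Albanese map has fibers of genus $19$ \cite{CKY},
and all its critical points are nondegenerate \cite{KY,Rito}; see also
\cite[Thm.~5.1]{Szabo}.
\item[\textup{(iii)}] It has a regular unramified cover $S$ whose deck
group $G$ is the nonabelian group of order $21$, and $b_1(S)=14$. This is
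Stover's surface \cite{Stover,DR}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:seven}
Let $H\subset G$ be a subgroup of order three. Then $X=S/H$ is a
seven-fold cover of $\CS$ with $b_1(X)=6$.
\end{lemma}

\begin{proof}
The group $G$ has three irreducible rational representations. Besides the
trivial one, there is a two-dimensional representation $V_2$ factoring
through $\ZZ/3$, and a faithful six-dimensional representation $V_6$. The
$H$-invariant subspaces of $V_2$ and $V_6$ have dimensions $0$ and $2$.
Since $b_1(\CS)=2$, we have
\[
 H^1(S;\QQ)=\QQ^2\oplus V_2^{\,k}\oplus V_6^{\,l},\qquad 2k+6l=12 .
\]
The cyclic triple cover $S/(\ZZ/7)$ of $\CS$ has first Betti number
$2+2k$. By Proposition~\ref{prop:published}(i), the pro-$3$ completion of
$\pi_1(\CS)$ is generated by two elements. By Schreier's formula, a normal
subgroup of index three in it is generated by four elements, so
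$2+2k\le4$. As $k$ is divisible by three, $k=0$ and $l=2$. Hence
$b_1(X)=2+2l=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ as in Lemma~\ref{lem:seven}, so that $e(X)=21$. By
Proposition~\ref{prop:published}(ii), a nonzero holomorphic one-form on
$\CS$ has nondegenerate zeros, and so does its pullback to $X$. On an
oriented basis of $H^1(\CS;\ZZ)$ the form \eqref{eq:kappa} has value
$19-1=18$. On the pullback of this basis to $X$ it has value
$7\cdot18=126$. Thus $d$ divides $126$, and Proposition~\ref{prop:ball}
gives the theorem.
\end{proof}

The same proof applies to any cover of $\CS$ of degree $N$ with $b_1>2$.
It gives $3N$ singular fibers in every sufficiently large genus
$g\equiv1\pmod{18N}$.

\subsection{Other arithmetic quotients}

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}]
A smooth compact arithmetic ball quotient with positive first Betti number
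has a finite cover $X$ whose Albanese map is an immersion \cite{LIP}. The
cotangent bundle of $X$ is then generated by global holomorphic one-forms.
In particular $b_1(X)\ge4$, and by Sard's theorem a generic holomorphic
one-form is transverse to the zero section. Now apply
Proposition~\ref{prop:ball}.
\end{proof}

\end{document}
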